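# What the stabiliser of a labelled seed determines, beyond finite mutation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** King and Pressland proved that, in a mutation-finite class, the stabiliser of a labelled seed under the mutation group determines its quiver up to taking opposites. We remove the finiteness assumption. For every connected skew-symmetrisable matrix, the stabiliser determines the weights truncated at 2 and, up to global reversal, the directions of all arrows outside an explicit set. Neither restriction can be dropped. For mutation-acyclic quivers we solve the problem completely: we classify the homogeneous spaces of labelled seeds, compute their automorphism groups, and decide exactly when the King–Pressland conclusion holds.

## 1. Introduction

### 1.1. Setting

An *exchange matrix* is a skew-symmetrisable integer matrix $B=(b_{ij})$ indexed by $I=\{1,\dots,n\}$. A *quiver* is a skew-symmetric one. We write $i\to j$ if $b_{ij}>0$, and call $ij$ an *edge* if $b_{ij}\ne0$.

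The mutation group $M_n=\mathfrak S_n\ltimes\langle\mu_1,\dots,\mu_n:\mu_i^2=1\rangle$ acts on the right on coefficient-free labelled seeds $(B,\mathbf x)$. Let $\mathcal S(B)$ be the orbit of such a seed and $H(B)$ its stabiliser. The stabiliser does not depend on $\mathbf x$, and
$$H(-B)=H(B),\qquad H(Bg)=g^{-1}H(B)g.$$

The group $\operatorname{Aut}\mathcal S(B)\cong N_{M_n}(H(B))/H(B)$ of $M_n$-equivariant bijections acts simply transitively on the seeds with stabiliser $H(B)$. For connected $B$, let $W^c$ be the subgroup that preserves exchange matrices up to sign. For a quiver, $W^c$ is the cluster automorphism group $\operatorname{Aut}^c\mathcal A(B)$ [KP, Thm. 5.1]. Counting $W^c$-orbits gives
$$[\operatorname{Aut}\mathcal S(B):W^c]=\#\big\{\{B',-B'\}: B'\in BM_n,\ H(B')=H(B)\big\}.\tag{1}$$

### 1.2. Previous results

- King and Pressland [KP, Thm. 6.2] proved that two seeds in one mutation-finite class of connected quivers have the same stabiliser if and only if their quivers are equal or opposite. Equivalently, $W^c=\operatorname{Aut}\mathcal S$. They showed that this fails for the oriented triangle of triple arrows, and asked whether it characterises finite mutation type.
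- Chang and Zhu [CZ] and Lawson [L] proved analogues for automorphisms of exchange graphs in finite mutation type. Lawson treats skew-symmetrisable matrices by marking the graph.
- Li and Liu [LL, §5] gave sufficient conditions for $W^c=\operatorname{Aut}\mathcal S$ that hold for certain mutation-infinite quivers. This answered the question of [KP] negatively.
- Happel and Unger [HU] and Kase [K] reconstruct a quiver, up to multiple arrows, from a poset of tilting or support $\tau$-tilting modules. They use a partial order, which is not part of our data.

### 1.3. New results

Put $w_{ij}=\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}$. The *truncation* $\overline B$ is the matrix with entries $\operatorname{sgn}(w_{ij})\min(|w_{ij}|,2)$. For a quiver, truncation replaces every multiple arrow by a double arrow.

A pair of distinct vertices is *heavy* if $|w_{ij}|\ge2$ and *light* otherwise. In particular, non-adjacent pairs are light. The *blocks* of $B$ are the connected components of the graph of light pairs, so all pairs between different blocks are heavy. An edge is *loose* if $B$ has at least three blocks and the edge joins two blocks neither of which contains an edge.

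**Theorem A.** *Let $B$ be connected, and let $B'$ be any exchange matrix with $H(B')=H(B)$. After replacing $B'$ by $-B'$ if necessary, $\overline{B'}$ and $\overline B$ agree, except possibly in the directions of loose edges. In particular, $\overline{B'}=\pm\overline B$ whenever some vertex of $B$ lies in no triangle of heavy edges.*

There is no finiteness assumption and no bound on the weights, and $B'$ need not be mutation equivalent to $B$. We recover the King–Pressland theorem in §3.3.

Call two matrices *reflection equivalent* if they are related by mutations at sources and sinks. An acyclic matrix is *layered* if it is reflection equivalent to one of the following form:

- $I=V_1\sqcup\dots\sqcup V_m$, with $m\ge3$ nonempty *layers*;
- there are no edges inside a layer;
- $w_{uv}\ge2$ whenever $u\in V_i$, $v\in V_j$ and $i<j$.

**Theorem B.** *Let $B$ be connected, acyclic and not layered. For every exchange matrix $B'$,*
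$$H(B')=H(B)\iff\overline{B'}=\pm\overline B.$$
*Moreover, for every $B_1\in BM_n$, the equality $H(B')=H(B_1)$ implies $\overline{B'}=\pm\overline{B_1}$.*

**Theorem C.** *Let $B$ be layered, with partition $\pi$ into $m$ layers. Let $\mathfrak S(\pi)$ be the group of permutations of $I$ that send layers to layers. Then*
$$\operatorname{Aut}\mathcal S(B)\cong(\mathbb Z/2)^{*m}\rtimes\mathfrak S(\pi),$$
*where $(\mathbb Z/2)^{*m}$ is the free product. The subgroup $W^c$ has infinite index. Some matrices in the class with stabiliser $H(B)$ are not acyclic.*

For an acyclic quiver $Q$, let $G$ be the group of $\sigma\in\mathfrak S_n$ such that $\overline Q\sigma$ is reflection equivalent to $\overline Q$ or $-\overline Q$. Let $G_0\le G$ be the subgroup that preserves the actual multiplicities $|b_{ij}|$.

**Theorem D.** *Let $Q,Q'$ be connected acyclic quivers on $I$.*

1. *If $Q$ is not layered, then $\operatorname{Aut}\mathcal S(Q)\cong\operatorname{Aut}^c\mathcal A(\overline Q)$ and $[\operatorname{Aut}\mathcal S(Q):W^c]=[G:G_0]$.*
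2. *The King–Pressland conclusion holds for the class of $Q$ if and only if $Q$ is not layered and $G=G_0$.*
3. *The $M_n$-sets $\mathcal S(Q)$ and $\mathcal S(Q')$ are isomorphic if and only if either $\overline{Q'}$ is reflection equivalent to a relabelling of $\pm\overline Q$, or both quivers are layered with the same multiset of layer sizes.*

For example, a star whose $n-1$ edges have distinct multiplicities, all at least 2, gives index $(n-1)!$. So truncation is unavoidable in Theorem A, even within one mutation class. Theorem C shows that the exception for loose edges cannot be omitted either.

We also settle all connected quivers of rank 3. In higher rank, for classes with no acyclic member, we obtain Theorem A and a sufficient condition for $W^c=\operatorname{Aut}\mathcal S$, but not a necessary and sufficient one.

## 2. Preliminaries

Let $D=\operatorname{diag}(d_i)$ be a positive integer matrix with $DB$ skew-symmetric. Then $(w_{ij})=D^{1/2}BD^{-1/2}$, so the weights mutate by the quiver rule. That is, $\mu_k$ adds $w_{ik}w_{kj}$ to $w_{ij}=-w_{ji}$ for each path $i\to k\to j$, and reverses the arrows at $k$. Each $w_{ij}^2$ is an integer.

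By the rank two theory [FZ, §§6–7], the least $r>0$ with $(\mu_i\mu_j)^r\in H(B)$ is $2,5,3,4$ when $w_{ij}^2=0,1,2,3$ respectively. No such $r$ exists when $ij$ is heavy.

Write $B\sim B'$ if, for every $g\in M_n$, the entries of $\overline{Bg}$ and $\overline{B'g}$ have the same absolute values. The previous paragraph gives
$$H(B)=H(B')\ \Longrightarrow\ B\sim B'.$$
The relation $\sim$ is preserved by simultaneous mutation, by negating either matrix, and by restricting both to a subset of $I$.

If $B\sim B'$, the two matrices have the same edges and the same blocks. Give each edge the *sign*
$$\varepsilon(ij)=\operatorname{sgn}(w_{ij}w'_{ij}).$$
Then $\overline{B'}=\pm\overline B$ exactly when $\varepsilon$ is constant.

We will use the following recurrence. Take vertices $1,2,3$ with $w=|w_{12}|>0$. For $t\in\mathbb Z$, let $i_t=1$ if $t$ is even and $i_t=2$ if $t$ is odd. Define $B_0=B$ and $B_{t+1}=B_t\mu_{i_t}$ for all $t\in\mathbb Z$, and put $u_t=w_{i_t,3}(B_t)$. Then $w_{i_{t+1},3}(B_t)=-u_{t-1}$, and the mutation rule gives
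$$u_{t-1}+u_{t+1}=\begin{cases}w\min(u_t,0)&\text{if }1\to2\text{ in }B,\\ w\max(u_t,0)&\text{if }2\to1\text{ in }B.\end{cases}\tag{2}$$
Define $u'_t$ from $B'$ in the same way. If $B\sim B'$, then $u_t=0$ if and only if $u'_t=0$.

## 3. Arbitrary exchange matrices

In §§3.1–3.2 we assume only that $B\sim B'$.

### 3.1. Two local lemmas

**Lemma 1.** *If three vertices include a light pair, then $\varepsilon$ is constant on the edges among them.*

*Proof.* If there is at most one edge, there is nothing to prove. Suppose the edges are exactly $ij$ and $jk$. Mutation at $j$ creates an edge $ik$ if and only if they form a directed path. Hence $\varepsilon(ij)=\varepsilon(jk)$.

It remains to treat a triangle $1,2,3$ with $12$ light. After negating matrices, we may assume
$$w_{12}=w'_{12}=w=2\cos(\pi/h),\qquad h\in\{3,4,6\}.$$
Both $u$ and $u'$ then satisfy the first recurrence in (2). It suffices to show that they have the same signs.

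Suppose some $u_t=0$. Then $u'_t=0$, and $u_{t-1}\neq0$ because $u$ is not identically zero. The two-edge case, applied to $B_t\sim B'_t$, shows that $u_{t-1}$ and $u'_{t-1}$ have the same sign. By (2), $u'$ is a positive multiple of $u$.

Now suppose no term vanishes. Some term is positive, since otherwise (2) is linear and gives $u_{t+h}=-u_t$. The two neighbours of a positive term sum to zero, so two consecutive terms are positive. Shift the indices so that $u_0=a>0$ and $u_1=b>0$. Write $[j]=\sin(j\pi/h)/\sin(\pi/h)$. Then (2) gives
$$u_{2+j}=-\big([j+1]a+[j]b\big)<0\quad(0\le j\le h-1),\qquad u_{h+2}=a,\quad u_{h+3}=b.$$
So $u$ has period $h+2$, with exactly two positive terms in each period. We must recover their position from data shared by $B$ and $B'$.

Call $t$ *marked* if mutating $B_t$ at $3$ leaves $|w_{12}|$ unchanged. Since $w<2$, the matrices $B$ and $B'$ have the same marked indices.

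The indices $0$ and $2$ are marked, because there the vertex $3$ is a sink or source of the triangle. The index $1$ is unmarked, because the new weight is $w+ab$. For $3\le t\le h+1$ the new weight is $|w-u_{t-1}u_t|$, so $t$ is marked if and only if $u_{t-1}u_t=2w$. There are three cases.

- For $4\le t\le h$ we have $u_{t-1}u_t\ge(a+b)^2\ge4>2w$, so $t$ is unmarked.
- The index $3$ is marked if and only if $a(b+wa)=2w$. Since $a^2$ is a positive integer, this means $(a,b)=(1,w)$.
- The index $h+1$ is marked if and only if $b(a+wb)=2w$, that is, $(a,b)=(w,1)$.

If $h=3$, the indices $3$ and $4$ are both marked or both unmarked. If $h>3$, the unmarked indices among $3,\dots,h+1$ form an interval with at least two elements. In all cases, $1$ is the only unmarked residue modulo $h+2$ whose two neighbours are both marked. So the marked set determines the signs of $u$, and in the same way those of $u'$. ∎

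The next lemma controls triangles of heavy edges, which may be invisible in rank 3.

**Lemma 2.** *Suppose $1,2,3$ form a triangle, and a vertex $4$ is adjacent to $3$ but not to $1$ or $2$. Then $\varepsilon$ is constant on these four edges.*

*Proof.* By Lemma 1 we may assume $\varepsilon(34)=\varepsilon(13)=\varepsilon(23)=1$. Suppose $\varepsilon(12)=-1$, say $1\to2$ in $B$ and $2\to1$ in $B'$. By Lemma 1, the weights $w,w'$ of this edge are at least 2.

Mutations at $1$ and $2$ do not change the row of $4$. So Lemma 1, applied to $\{i_t,3,4\}$ in $B_t\sim B'_t$, shows that $u_t$ and $u'_t$ have the same sign for every $t$. By (2),
$$u_{t-1}+u_{t+1}=w\min(u_t,0),\qquad u'_{t-1}+u'_{t+1}=w'\max(u'_t,0).$$
Replacing $(u,u',w,w')$ by $(-u',-u,w',w)$ if necessary, assume $u'_0>0$.

Then $u'_{-1}+u'_1\ge2u'_0$. After reversing the indices if necessary, $u'_1\ge u'_0$. Hence $u'_2\ge2u'_1-u'_0>0$. So $u_0,u_1,u_2$ are all positive. But $u_1>0$ forces $u_0+u_2=0$, a contradiction. ∎

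### 3.2. Proof of Theorem A

We prove the conclusion for every connected $B$ and every $B'\sim B$. This stronger form is used in §4.

**Step 1.** *Let $M$ be the vertex set of a connected component of the graph formed by the edges of one sign $\delta$, with $|M|\geq 2$. Then $M$ is a union of blocks.*

Let $x\notin M$ be adjacent to $k\in M$. Then $\varepsilon(xk)=-\delta$. For each edge $kl$ of sign $\delta$, Lemma 1 shows that all pairs in $\{x,k,l\}$ are heavy. Repeating this along $M$, we see that $x$ is joined to every vertex of $M$ by a heavy edge of sign $-\delta$.

Suppose some vertices outside $M$ have no neighbour in $M$. By connectedness, one of them, say $z$, is adjacent to a vertex $x$ as above. Then $z$, $x$ and an edge of sign $\delta$ in $M$ contradict Lemma 2. So all pairs between $M$ and $I\setminus M$ are heavy.

**Step 2.** *If there is only one block, then $\varepsilon$ is constant.*

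Otherwise, by Step 1, the edges of each sign connect all of $I$. There is then no light edge, since by Lemma 1 all edges at an endpoint of a light edge have the same sign.

Colour each pair $+$, $-$ or "non-adjacent". Each colour connects $I$, and by Lemma 1 no triangle has three colours. This contradicts a theorem of Gallai [G]; we recall the argument.

Take a minimal set $U$ with $|U|\ge2$ on which all three colours are connected. Clearly $|U|\ge3$. Choose $v\in U$. Some colour, say red, is disconnected on $U\setminus\{v\}$; call the other colours blue and green. Since no triangle has three colours, all pairs between two given red components have the same colour.

The vertex $v$ has a red neighbour in every red component. So if it has a blue neighbour in a component $C$, all pairs between $C$ and the other components are blue. Likewise, some component is joined to all the others in green. As there are at least two components, this is impossible.

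**Step 3.** *The general case.*

Applying Lemma 1 along light pairs shows that all edges between two blocks $V,V'$ have one sign $\varepsilon(V,V')$. We claim that every edge inside $V$ also has this sign.

Say $\varepsilon(V,V')=1$, choose $x\in V'$, and suppose $V$ contains a negative edge. Step 1, applied to $V\cup\{x\}$, shows that the negative edges connect $V$. Step 2, applied to $V$, then shows that all edges in $V$ are negative.

Lemmas 1 and 2, applied with the vertex $x$, now give two facts. All edges in $V$ are heavy, and no vertex of $V$ is non-adjacent to both ends of an edge in $V$. Thus non-adjacency connects $V$ and is transitive on $V$. So $V$ has no edges, a contradiction. This proves the claim.

Consequently, if a block contains an edge, then all edges meeting that block have the same sign. Any two such blocks are joined by an edge, so they give the same sign. If there are just two blocks and neither contains an edge, all edges have sign $\varepsilon(V,V')$. Hence $\varepsilon$ is constant on the edges that are not loose.

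Finally, if there are at least three blocks, every vertex lies in a heavy triangle. This gives the last assertion. ∎

### 3.3. Recovering multiplicities

The following is a sufficient condition of the kind studied in [LL].

**Corollary 3.** *Let $Q$ be a connected quiver without loose edges. Suppose each multiple arrow lies in a full subquiver that is mutation equivalent to a quiver without multiple arrows. Then every quiver $Q'$ with $H(Q')=H(Q)$ equals $\pm Q$.*

*Proof.* Theorem A gives $\overline{Q'}=\pm\overline Q$. Let $R$ be one of the subquivers, with $Rg$ free of multiple arrows, and let $R'$ be the corresponding subquiver of $Q'$. Since $Rg\sim R'g$, §3.2 shows that these agree up to sign on each component. So the same holds for $R$ and $R'$, and the multiplicities agree. ∎

Let $Q$ be a connected mutation-finite quiver with $n\ge3$. By [DO, Thm. 7, Cor. 8], its multiplicities are at most 2, and a connected full subquiver on three vertices that contains a double arrow is an oriented triangle of type $(2,1,1)$ or $(2,2,2)$.

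A triangle of type $(2,2,2)$ has no further neighbour $x$, since we would need $j\to x\to i$ for each of its arrows $i\to j$. So either $Q$ is this triangle, the Markov quiver, or every double arrow lies in a triangle of type $(2,1,1)$. In the latter case $Q$ has one block, and Corollary 3 applies.

The Markov class and the classes of rank at most 2 contain only $\pm Q$. This recovers the King–Pressland theorem.

## 4. Acyclic matrices

### 4.1. The stabiliser depends only on the truncation

The next proposition is a consequence of the work of Speyer and Thomas.

**Proposition 4.** *If $B$ is acyclic and $\overline{B'}=\overline B$, then $H(B')=H(B)$ and $\overline{B'g}=\overline{Bg}$ for all $g\in M_n$.*

*Proof.* Number the vertices so that $b_{ij}\ge0$ for $i<j$. On $\mathbb Z^n$, with basis $\alpha_1,\dots,\alpha_n$, define a bilinear form by
$$E(\alpha_i,\alpha_i)=d_i,\qquad E(\alpha_i,\alpha_j)=-d_ib_{ij},\quad E(\alpha_j,\alpha_i)=0\quad(i<j).$$
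Put $(x,y)=E(x,y)+E(y,x)$. The reflections $s_i$ in the $\alpha_i$ generate a Weyl group $\Gamma$, with real roots $\Phi$. This is the Coxeter group in which $s_is_j$ has order $2,3,4,6,\infty$ when $w_{ij}^2$ is $0,1,2,3,\ge4$ respectively [Kac, Prop. 3.13]. So $B'$ gives the same Coxeter group, with real roots $\Phi'$.

For a word $g$ in the mutations, write $Bg=(b^g_{ij})$ and let $c_1,\dots,c_n$ be the corresponding $c$-vectors. We use four published facts.

- **(F1)** The $c_i$ are real roots, and their reflections, in some order, have product $s_1\cdots s_n$ [ST, Thm. 1.4].
- **(F2)** Any two factorisations of $s_1\cdots s_n$ into $n$ reflections are related by the moves $(r,r')\mapsto(rr'r,r)$ on adjacent factors and their inverses [IS, Thm. 1.4].
- **(F3)** $d_ib^g_{ij}=E(c_j,c_i)-E(c_i,c_j)$ [NZ, (2.9)].
- **(F4)** For $\sigma\in\mathfrak S_n$, we have $g\sigma\in H(B)$ if and only if $c_{\sigma(i)}=\alpha_i$ for all $i$ [N, §§4–5].

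*The matrix in terms of roots.* Call a sequence of roots $(v_1,\dots,v_n)$ *triangular* if $E(v_j,v_i)=0$ for $i<j$. The simple roots form a triangular sequence. If $E(v',v)=0$, then
$$E(v,s_vv')=E(s_{v'}v,v')=E(v,v')-(v,v')=0.$$
So the moves in (F2) preserve triangularity, and the $c_i$ are triangular in any order as in (F1). By (F3),
$$d_ib^g_{ij}=-(c_i,c_j)\quad\text{if $i$ precedes $j$ in this order.}\tag{3}$$

*Mutation in terms of reflections.* Let $\eta_k$ be the sign of the root $c_k$. Mutation at $k$ negates $c_k$. It replaces $c_j$ by $\tilde c_j=c_j+|b^g_{kj}|c_k$ when $\eta_kb^g_{kj}>0$, and fixes the other $c_j$.

In the first case $(c_k,\tilde c_j)>(c_k,c_j)$. These two numbers have the same absolute value, by (3) at the two seeds. So they are negatives of each other, which means $\tilde c_j=s_{c_k}c_j$.

*Comparison of $B$ and $B'$.* For a reflection $r\in\Gamma$, let $\beta_r\in\Phi$ and $\beta'_r\in\Phi'$ be its positive roots. Define $\theta(\pm\beta_r)=\pm\beta'_r$. This bijection is $\Gamma$-equivariant, because $s_i\beta_r=\beta_{s_irs_i}$ for $r\ne s_i$.

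It also preserves the signs of inner products. By equivariance it suffices to check $(\alpha_i,\beta)$ for a positive root $\beta\ne\alpha_i$. This number is zero if and only if $s_\beta\alpha_i=\alpha_i$, and positive if and only if $s_\beta\alpha_i$ is a negative root.

We claim that $c'_i=\theta(c_i)$ for every $g$. This is true for the empty word. If it is true for $g$, then one order serves in (F1) for both matrices. By (3), $Bg$ and $B'g$ have the same signs. The reflection rule then proves the claim for $g\mu_k$.

Now (F4) gives $H(B)=H(B')$, and hence $B\sim B'$. Together with the equality of signs, this gives $\overline{Bg}=\overline{B'g}$. ∎

### 4.2. Orienting the loose edges

Let $B$ be acyclic and $B'\sim B$. Order $I$ so that all arrows of $B$ point forwards. Mutate both matrices at the vertices in this order, repeating cyclically. In this subsection, $B_t$, $B'_t$ and $\varepsilon_t$ denote the matrices and the sign function after $t$ steps.

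Each step is at a source of $B_t$. So the edges and blocks never change, and the arrows of $B_t$ follow the cyclic order starting at the next vertex to be mutated. Mutation at $x$ does not change the sign $\varepsilon_t$ of an edge at $x$.

**Lemma 5.** *Let $B$ be connected, and let $kl$ be a heavy edge in a triangle $k,l,v$. If each $\varepsilon_t$ is constant on the edges other than $kl$, then $\varepsilon_0$ is constant.*

*Proof.* Otherwise we may assume that $\varepsilon_0$ is $-1$ on $kl$ and $1$ elsewhere. The same then holds for every $\varepsilon_t$, by induction. Indeed, the mutated vertex $x$ meets an edge other than $kl$, so the common sign of the other edges stays $1$. If $x\in\{k,l\}$, the sign of $kl$ is unchanged. If $x\notin\{k,l\}$, then $x$ is a source in both matrices, so the step only reverses the arrows at $x$.

Name $k$ and $l$ so that the cyclic order is $k,l,v$. Just before a mutation at $k$, we have
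$$w'_{kv}=a>0,\qquad w'_{lv}=b>0,\qquad w'_{lk}=q\ge2.$$
Just after it, $w'_{kv}=-a$, $w'_{lv}=b+qa$ and $w'_{kl}=q$. These entries are unchanged until the mutation at $l$, which gives
$$w'_{kv}=-a+q(b+qa)>0.$$
But at that time $w_{kv}<0$, a contradiction. ∎

**Lemma 6.** *Let $B$ have four vertices, in cyclic order $x,k,y,l$. Suppose $x,y$ are non-adjacent and all other pairs are heavy. Then $\varepsilon_0$ is constant.*

*Proof.* By Lemma 1 we may put
$$\kappa_t=\varepsilon_t(kx)=\varepsilon_t(ky),\qquad \lambda_t=\varepsilon_t(lx)=\varepsilon_t(ly).$$
Only a mutation at $l$ could change $\kappa_t$. Just before such a mutation, $w'_{lx}$ and $w'_{ly}$ have the same sign, while $w'_{kx}$ and $w'_{ky}$ have opposite signs. The mutation either fixes the last two entries or moves them in the same direction, so at least one keeps its sign. Thus $\kappa_t=\kappa$ is constant. By symmetry, so is $\lambda_t=\lambda$.

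If $\kappa=\lambda$, apply Lemma 5. Otherwise assume $\kappa=1$ and $\lambda=-1$. All arrows below are those of $B'_t$.

Just before a mutation at $k$, we have $k\to x\to l$. If $l\to k$, the mutation lowers $|w'_{xl}|$ by at least 4, since this entry keeps its sign. No other step changes $|w'_{xl}|$. So from some time on, $k\to l$ just before every mutation at $k$.

Just before a mutation at $l$, we have $k\to y\to l$. If $l\to k$, the mutation lowers $|w'_{ky}|$ by at least 4. No other step changes $|w'_{ky}|$. So from some time on, $k\to l$ just before every mutation at $l$.

Now take a sufficiently late mutation at $k$. After it we have $l\to k$ and $l\to y\to k$. The next mutation, at $y$, increases $w'_{lk}$. So $l\to k$ just before the mutation at $l$, a contradiction. ∎

### 4.3. Proof of Theorem B

Proposition 4 gives the implication from right to left. Conversely, let $B'\sim B$. By §3.2 we may assume that there are at least three blocks.

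*Case 1: some block $V$ contains an edge.* Let $kl$ be a loose edge, and restrict to $V\cup\{k,l\}$. At every step of the cyclic mutation sequence of this restriction, $kl$ is the only loose edge. By §3.2, Lemma 5 applies. So $kl$ has the same sign as the edges meeting $V$, and $\varepsilon$ is constant.

*Case 2: no block contains an edge.* Since $B$ is not layered, some block $V$ is not an interval of the cyclic order. So there are $x,y\in V$ such that the two arcs between them meet $I\setminus V$ in nonempty sets $A_1$ and $A_2$.

For $k\in A_1$ and $l\in A_2$, the sign is constant on the edges in $\{x,k,y,l\}$. This follows from Lemma 6 if $k,l$ are adjacent, and from Lemma 1 if not. Varying $k$ and $l$, and using Lemma 1 inside $V$, we obtain:

$(*)$ All edges meeting $V$ and all edges between $A_1$ and $A_2$ have the same sign.

Let $kl$ be an edge inside $A_1$. Choose $p\in A_2$ and restrict to $\{x,y,k,l,p\}$. The proof of $(*)$ uses only the cyclic order, so it applies at every step of the cyclic mutation sequence of this restriction. It shows that all edges other than $kl$ have one sign. By Lemma 5, $kl$ has that sign too. The same argument applies to $A_2$, so $\varepsilon$ is constant.

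For the last assertion, write $B_1=Bg$. Then $H(B'g^{-1})=H(B)$, so $\overline{B'g^{-1}}=\pm\overline B$. Proposition 4 gives $\overline{B'}=\pm\overline{B_1}$. ∎

## 5. Layered matrices

After mutating at sources and sinks, assume that $B$ has the form in the definition. Put $Q=\overline B$. This is a quiver with double arrows between layers. By Proposition 4, $H(B)=H(Q)=:H$, and $Bg$ has the same signs as $Qg$ for every $g$.

Call two vertices of a quiver *twins* if their rows are equal. Twins are non-adjacent. Call a quiver, or a seed, *$\pi$-symmetric* if each layer consists of twins. We will show that $H$ contains only the relations forced by this symmetry.

### 5.1. A normal form

Call a sequence $(J_1,\dots,J_r)$ of nonempty subsets of $I$ *admissible* if the following hold, starting from $\pi_0=\pi$ and $P_0=\emptyset$:

- $J_p$ is contained in a part $P_p$ of $\pi_{p-1}$, and $P_p\cap P_{p-1}=\emptyset$;
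- $\pi_p$ is obtained from $\pi_{p-1}$ by splitting $P_p$ into $J_p$ and $P_p\setminus J_p$, discarding an empty part.

Write $\mu_J=\prod_{j\in J}\mu_j$, in increasing order. Starting from any $\pi$-symmetric seed, each part of $\pi_p$ consists of twins after applying $\mu_{J_1}\cdots\mu_{J_p}$. In particular, at that seed the mutations in $P_{p+1}$ commute.

Every $g\in M_n$ acts on all $\pi$-symmetric seeds as one and the same expression
$$\mu_{J_1}\cdots\mu_{J_r}\,\sigma,\qquad (J_1,\dots,J_r)\text{ admissible},\quad\sigma\in\mathfrak S_n.\tag{4}$$
To see this, write $g$ as a word in the mutations followed by $\sigma$, and append one letter $\mu_k$ at a time. If $k\notin P_r$, put $J_{r+1}=\{k\}$. If $k\in P_r$, replace $J_r$ by its symmetric difference with $\{k\}$, and delete it if it becomes empty.

The next lemma adapts Warkentin's fork argument [W] to quivers with twins. Call a vertex $k$ *good* if its in-neighbours span an acyclic quiver, its out-neighbours span an acyclic quiver, and
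$$b_{yx}\le\max(b_{xk},b_{ky})\quad\text{whenever }x\to k\to y.$$

**Lemma 7.** *For an admissible sequence, put $Q_p=Q\mu_{J_1}\cdots\mu_{J_p}$ and $\pi_{-1}=\pi$.*

1. *Two vertices of $Q_p$ are non-adjacent if they lie in the same part of $\pi_{p-1}$, and form a heavy pair otherwise.*
2. *Every vertex outside $P_p$ is good in $Q_p$.*
3. *If $P_1\ne V_1,V_m$, then $Q_p$ has an oriented cycle for every $p\ge1$.*

*Proof.* Statements 1 and 2 hold for $p=0$. Assume them for $p$, and put $P=P_{p+1}$ and $J=J_{p+1}$.

Since $P$ is disjoint from $P_p$, it is a part of both $\pi_p$ and $\pi_{p-1}$. So $I=X\sqcup P\sqcup Y$, with heavy arrows $X\to P\to Y$ in $Q_p$. Fix $k\in J$; it is good. The mutation $\mu_J$ reverses the arrows at $J$. Its only other effect is that, for $x\in X$ and $y\in Y$, it replaces $b_{xy}$ by
$$\tilde b_{xy}=b_{xy}+|J|\,b_{xk}b_{ky}\ \ge\ \max(b_{xk},b_{ky})\ \ge2.\tag{5}$$

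Thus heavy pairs stay heavy. Vertices in one part of $\pi_p$ are twins in $Q_p$, so they stay non-adjacent. The remaining pairs consist of a vertex of $J_p$ and a vertex of $P_p\setminus J_p$. These have opposite rows in $Q_p$, so one lies in $X$ and the other in $Y$. By (5), they become heavy. This proves statement 1.

In $Q_{p+1}$ we have
$$Y\to J\to X\to Y,\qquad X\to P\setminus J\to Y.$$
As $X$ and $Y$ are acyclic, deleting $J$ leaves an acyclic quiver. Let $u\in X$. Its in-neighbours lie in the acyclic set $J\cup X$, and its out-neighbours avoid $J$. An oriented triangle through $u$ must meet $J$, so it has the form $k\to u\to y\to k$ with $k\in J$ and $y\in Y$. By (5), $\tilde b_{yk}=b_{ky}\le\tilde b_{uy}$. So $u$ is good. The case $u\in Y$ is dual. This proves statement 2.

If $X$ and $Y$ are both nonempty, then every vertex outside $P$ lies on an oriented triangle in $Q_{p+1}$. So $X$ and $Y$ are nonempty at the next step too. Statement 3 follows. ∎

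**Lemma 8.** *$H\subseteq H(Q')$ for every $\pi$-symmetric quiver $Q'$.*

*Proof.* Specialise the initial cluster variables of $Q$ to $1$, and follow an admissible sequence. We claim that all values stay at least 1, and that the largest value in the cluster strictly increases at each step and is attained in $J_p$.

At the first step the new values are 2. Suppose the maximum after step $p$ is $z$, attained in $J_p$. By Lemma 7, each $k\in J_{p+1}$ is joined to every vertex of $J_p$ by at least two arrows. The exchange relation gives $x'_k>z^2/x_k\ge z$. This proves the claim.

So an expression (4) with $r\ge1$ does not fix the initial seed. Hence every $g\in H$ has $r=0$, and then $\sigma=1$. Such a $g$ fixes every $\pi$-symmetric seed. ∎

### 5.2. Proof of Theorem C

Put $\nu_i=\mu_{V_i}$. Let $g$ be some $\nu_i$ or an element of $\mathfrak S(\pi)$. Then $Qg$ is $\pi$-symmetric, so $H\subseteq g^{-1}Hg$ by Lemma 8. A positive power of $g$ lies in $H$, so equality holds.

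Modulo $H$, the $\nu_i$ are involutions, and conjugation by $\mathfrak S(\pi)$ permutes them as it permutes the layers. We obtain a homomorphism
$$(\mathbb Z/2)^{*m}\rtimes\mathfrak S(\pi)\longrightarrow N_{M_n}(H)/H.$$
Reduced words in the $\nu_i$ are admissible, so the proof of Lemma 8 shows that it is injective.

For surjectivity, suppose $H(Qg)=H$, and write $g$ in the form (4). The quivers $Q_r\sigma$ and $Q$ have the same edges. By Lemma 7, $\pi_{r-1}$ has $m$ parts. Hence $\pi_{r-1}=\pi$ and $\sigma\in\mathfrak S(\pi)$.

By Lemma 1, non-adjacent vertices of $Q_r\sigma$ have rows with the same signs, as they do in $Q$. Vertices of $J_r$ and $P_r\setminus J_r$ would have opposite nonzero rows. So $J_r=P_r$ if $r\ge1$. Thus every $J_p$ is a whole layer, which proves surjectivity.

Finally, for $r\ge1$ the matrix $B(\nu_2\nu_1)^r$ has stabiliser $H$, and it is not acyclic by Lemma 7(3). So no positive power of $\nu_2\nu_1$ lies in $W^c$, and $W^c$ has infinite index.

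The last assertion also holds for any $Bg$ obtained from $B$ by mutations at sources and sinks. Take $r$ larger than the length of $g$. The normal form of $(\nu_2\nu_1)^rg$ still begins with $\nu_2$. So $B(\nu_2\nu_1)^rg$ is not acyclic, and it has stabiliser $H(Bg)$. ∎

## 6. The classification for acyclic quivers

We use the theorem of Caldero and Keller [CK, Cor. 4] that mutation equivalent acyclic quivers are reflection equivalent up to relabelling.

*Proof of Theorem D.* (1) By Theorem B, the quivers in the class of $Q$ with stabiliser $H(Q)$ are those with truncation $\pm\overline Q$. They are acyclic, so they have the form $Qg\sigma$, where $g$ is a sequence of mutations at sources and sinks. The permutations $\sigma$ that occur are exactly the elements of $G$.

Up to sign, such a quiver is determined by its multiplicities $|b_{\sigma(i)\sigma(j)}|$. So by (1) in §1.1, the index is the size of the $G$-orbit of $(|b_{ij}|)$, which is $[G:G_0]$.

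For the quiver $\overline Q$ this index is 1, so $\operatorname{Aut}\mathcal S(\overline Q)\cong\operatorname{Aut}^c\mathcal A(\overline Q)$. Proposition 4 gives $\mathcal S(Q)\cong\mathcal S(\overline Q)$.

(2) Combine part (1) with Theorem C.

(3) The first condition is sufficient by Proposition 4. The second is sufficient by Proposition 4 and Lemma 8, which show that $H$ depends only on the unordered partition $\pi$.

Conversely, an isomorphism means that $H(Q)=H(Q'g)$ for some $g$. If one of the quivers is not layered, Theorem B and the Caldero–Keller theorem give the first condition. If both are layered, Lemma 7(1) shows that each partition into layers refines a relabelling of the other. So the layer sizes agree. ∎

**Corollary 9.** *A class of connected quivers of rank 3 satisfies $W^c=\operatorname{Aut}\mathcal S$ if and only if it is the Markov class, or it contains an acyclic quiver whose three multiplicities $a\le b\le c$ satisfy $a\le1$ and either $b=1$ or $b=c$.*

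*Proof.* An acyclic quiver of rank 3 is layered exactly when $a\ge2$. Any two acyclic orientations of a path or triangle are reflection equivalent up to sign. So $G$ consists of all permutations that preserve the truncated multiplicities, and Theorem D gives the stated condition.

Now suppose the class has no acyclic quiver. Then no quiver in it has a light pair. Indeed, a quiver with a non-adjacent pair is acyclic, and the proof of Lemma 1 produces an acyclic quiver from a light edge. The growth argument of Lemma 8 therefore applies to every reduced word in the $\mu_i$, and all stabilisers are trivial.

By formula (1), $W^c=\operatorname{Aut}\mathcal S$ holds exactly when the class consists of $\pm Q$. Relabelling forces $a=b=c$, and mutation forces $a^2-a=a$. So $Q$ is the Markov quiver. ∎
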